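\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{main}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{conjecture}{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
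\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}

\title{$E_8$-Bundles, Cuspidal Cubics, and Binary Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

Let $G$ be the complex simple algebraic group of type $E_8$. Denote its Lie algebra by $\g$, a maximal torus by $H$, the Lie algebra of $H$ by $\h$, and the Weyl group by $W$. For a Weierstrass cubic $E$, the stack $\Bun(E)$ of $G$-bundles over $E$ carries a theta line bundle $\Theta$. The purpose of this paper is to determine the ring $\bigoplus_kH^0(\Bun(E);\Theta^k)$ and the associated moduli space when $E$ has a cusp, and to describe how this ring varies in an arbitrary family of cubics. The answer is given by the classical invariant theory of binary forms.

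We first explain why this case is special. For smooth $E$, the moduli space of semistable bundles is the weighted projective space $\PP(1,2,2,3,3,4,4,5,6)$ \cite{Lo,La,FM2}. The dimension of $H^0(\Bun(E);\Theta^k)$ is the Verlinde number $v(k)$, where
$$\sum_{k\ge0}v(k)T^k=\frac1{(1-T)(1-T^2)^2(1-T^3)^2(1-T^4)^2(1-T^5)(1-T^6)}.$$
For singular $E$, the bundles which become trivial on the normalization form the stack $[G/G]$ or $[\g/G]$, according as $E$ is nodal or cuspidal. Friedman and Morgan use this dictionary in \cite{FM4} to study the Steinberg and Kostant sections. Their parabolic construction \cite{FM2,FM3} completes the adjoint quotient to a weighted projective space for every simple, simply connected group and every singular Weierstrass cubic, with one exception: the group $E_8$ on the cuspidal curve (see \cite[\S2]{FM4}). The difficulty already arises in the work of Friedman, Morgan and Witten \cite{FMW}. It matters there because a general elliptic fibration over a base of dimension at least two has cuspidal fibers.

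To state our results, let $S=\Spec\C[a_0,b_0]$, let $\cE\to S$ be the family of cubics $y^2=x^3+a_0x+b_0$, and let $E_0$ be its cuspidal fiber. Let $\Bun\to S$ be the stack of all $G$-bundles on the fibers of $\cE$. The line bundle $\Theta$ on $\Bun$ is defined in \S1.3. Consider two polynomials
$$a(u)=\sum_{i=0}^4a_iu^{4-i},\qquad b(u)=\sum_{j=0}^6b_ju^{6-j},$$
and let $R=\C[a_0,\dots,a_4,b_0,\dots,b_6]$. We grade $R$ by giving $a_i$ and $b_i$ the \textsl{level} $i$. Translation of $u$ is an action of $\Ga$, generated by the derivation
$$\partial a_i=(5-i)a_{i-1},\qquad \partial b_j=(7-j)b_{j-1},\qquad \partial a_0=\partial b_0=0.$$
Together with the grading, it gives an action of $\Gamma=\Ga\rtimes\Gm$ on $\A^{12}=\Spec R$. Let $\cD=[\A^{12}/\Gamma]$. This is a stack over $S$ with a line bundle $\cO(1)$. Its points are the surfaces $y^2=x^3+a(u)x+b(u)$ with a prescribed fiber at $u=\infty$, up to affine changes of $u$. Our first result gives analogues of the adjoint quotient morphism and of the Kostant section.

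\begin{main}\label{main1}
There is a morphism $\chi\colon\Bun\to\cD$ over $S$ such that $\chi^*\cO(1)\cong\Theta$. The parabolic construction defines a section $\sigma\colon\cD\to\Bun$ of $\chi$, and $\sigma$ is smooth at every point of $\cD$ with finite stabilizer.
\end{main}

No semistability or regularity condition is imposed on the bundles here. From Theorem~\ref{main1} we obtain the theta functions over every base.

\begin{main}\label{main2}
For every $\C[a_0,b_0]$-algebra $A$, the morphism $\chi$ induces an isomorphism of graded rings
$$\bigoplus_kH^0(\Bun\times_S\Spec A;\Theta^k)\cong\bigl(R\otimes_{\C[a_0,b_0]}A\bigr)^{\partial}.$$
In particular, $\bigoplus_kH^0(\Bun(E_0);\Theta^k)$ is the ring of joint covariants of a binary cubic and a binary quintic.
\end{main}

The superscript $\partial$ denotes the kernel of $\partial$. This kernel does not commute with specialization to the cusp, and as a result the Verlinde formula fails there. Let $N_k(m,n)$ be the number of monomials of level $k$ which have degree $m$ in $a_1,\dots,a_4$ and degree $n$ in $b_1,\dots,b_6$.

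\begin{main}\label{main3}
Let $h^i(k)=\dim H^i(\Bun(E_0);\Theta^k)$. For every $k\ge0$,
$$h^0(k)=\sum_{m,n}\max\bigl(N_k(m,n)-N_{k-1}(m,n),0\bigr),\qquad h^1(k)=h^0(k)-v(k).$$
The Verlinde formula $h^0(k)=v(k)$ holds if and only if $k\in\{0,2,3,4,6\}$. The excess $h^1(k)$ has the same order of growth, namely $k^8$, as $v(k)$ itself.
\end{main}

The moduli space attached to $\Theta$ is $\overline{\cM}=\Proj\bigoplus_kH^0(\Bun(E_0);\Theta^k)$. Call a bundle \textsl{$\Theta$-semistable} if some section of a positive power of $\Theta$ is nonzero at it. Let $F_n$ be the space of binary forms of degree $n$.

\begin{main}\label{main4}
\begin{enumerate}
\item[\rm(i)] The space $\overline{\cM}$ is a normal projective compactification of $\h/W$. As a polarized variety, it is not a flat limit of the moduli spaces for smooth cubics.
\item[\rm(ii)] The image in $\overline{\cM}$ of the set of $\Theta$-semistable bundles is the complement of the subvariety $\Proj\C[F_3\oplus F_5]^{SL_2}$, which has codimension two. Thus $\Theta$-semistable reduction fails for $G$-bundles over $E_0$.
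\item[\rm(iii)] The complement $D$ of $[\g/G]$ in $\Bun(E_0)$ is an irreducible divisor. The ring $\bigoplus_kH^0(D;\Theta^k)$ is the ring of joint covariants of a binary cubic and a binary quartic. It is also isomorphic to $(\Sym\g_e)^{\g_e}$, where $\g_e$ is the centralizer of a highest root vector $e$.
\end{enumerate}
\end{main}

Part (iii) explains a second well-known exception. Panyushev, Premet and Yakimova \cite{PPY} showed that the symmetric invariants of the centralizer of a highest root vector form a polynomial ring in every type except $E_8$. Yakimova \cite{Ya} showed that they do not in type $E_8$, which disproved conjectures of Premet and Joseph. Theorem~\ref{main4} identifies the ring in her counterexample. In particular the ring is finitely generated, and by the computation of Brouwer and Popoviciu \cite{BP} its minimal number of generators is $63$.

The earlier work closest to ours concerns Jacobi forms. Wirthm\"uller \cite{Wi} proved that the Weyl invariant weak Jacobi forms make up a polynomial ring for every irreducible root system other than $E_8$, and Wang \cite{Wa} proved that this fails for $E_8$. Sakai \cite{Sa1,Sa2} then identified the ring for $E_8$ with $R^\partial$. We use Sakai's theorem as an input. In our language it amounts to the case $A=\C[a_0,b_0]$ of Theorem~\ref{main2}. The theta functions on the cuspidal curve cannot be obtained from it by restriction: at level one, the restriction map is zero and its target has dimension two. The description of $E_8$-bundles on smooth cubics by the surfaces $y^2=x^3+a(u)x+b(u)$ is found in \cite{FMW}. For smooth cubics, adjoint quotient morphisms defined on unstable bundles are studied in \cite{GSB,Da}.

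The proof of Theorem~\ref{main1} rests on two constructions of a torsor under the additive group. First, the theta series $\vartheta$ of the $E_8$ lattice vanishes identically over the cusp. Locally on $\Bun$ we may therefore write $\vartheta=2a_0\beta-3b_0\alpha$, and the different ways of doing so form a torsor. Second, the unstable bundle at the origin of the parabolic construction acquires one extra unipotent automorphism over the cusp. We show that these two additive groups are the same. Once they are taken into account, the cuspidal fiber is just a subset of codimension two in a smooth space, and Hartogs' theorem applies.

Section 1 contains the facts which we need about singular curves and about $\Theta$. In Section 2 we carry out the parabolic construction over all of $S$. Theorems~\ref{main1} and \ref{main2} are proved in Section 3, and Theorems~\ref{main3} and \ref{main4} in Section 4. Section 5 gives examples. The last section states two questions which we do not settle, concerning the flatness of $\chi$ and the cohomology in degrees at least two.

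\section{Theta functions over Weierstrass cubics}

Throughout, $p_0$ is the point at infinity of a Weierstrass cubic and $\Lambda$ is the coroot lattice of $G$. We set $\Delta=4a_0^3+27b_0^2$, $S^*=S-\{0\}$ and $S^\circ=\{\Delta\ne0\}$. There is a $\Gm$-action on $\cE\to S$ for which $x,y,a_0,b_0$ have \textsl{weights} $2,3,4,6$. It is distinct from the action which defines the level. The stack $\Bun$ is algebraic, and it is smooth over $S$ because the fibers of $\cE$ are curves.

\subsection{Descent from the normalization}

Write the normalization of $E_0$ as $\PP^1$, with $x=t^2$ and $y=t^3$. Then $t=0$ lies over the cusp and $t=\infty$ over $p_0$. A bundle on $E_0$ is the same as a bundle on $\PP^1$ together with an identification of its restriction to $\Spec\C[t]/(t^2)$ with a constant bundle, and this holds also in families (compare \cite[\S1.1]{FM4}). In a trivialization near $t=0$, this extra datum is an element $X\in\g$. A change of trivialization $g(t)$ acts by
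\begin{equation}\label{gauge}
X\longmapsto \Ad(g(0))X+g'(0)g(0)^{-1}.
\end{equation}
For vector bundles the datum is an endomorphism $N$, and the local sections over $E_0$ are those $s(t)$ with $s'(0)=Ns(0)$. Tensor product corresponds to $N\otimes1+1\otimes N$.

\begin{lemma}\label{cusp}
Let $V=\bigoplus_{d=-1}^2V_d$ be a graded vector space and let $N\in\End V$. Let $\cV$ be the vector bundle on $E_0$ defined by $\bigoplus_d\cO_{\PP^1}(dp_0)\otimes V_d$ and $N$. Then
\begin{align*}
H^0(E_0;\cV)&=\{v+tNv+t^2w:\ v\in V_{\ge0},\ Nv\in V_{\ge1},\ w\in V_2\},\\
H^1(E_0;\cV)&=V/(V_{\ge1}+NV_{\ge0}).
\end{align*}
\end{lemma}
\begin{proof}
The sheaf $\cV$ is the kernel of the surjection $s\mapsto s'(0)-Ns(0)$ onto the skyscraper sheaf $V$. The bundle on $\PP^1$ has no $H^1$, and its space of sections is $V_{\ge0}\oplus tV_{\ge1}\oplus t^2V_2$. Now take the long exact sequence.
\end{proof}

Let $\cA=\cE_{\rm reg}\otimes_\Z\Lambda$. It is smooth over $S$ with irreducible fibers, and its fiber over $0$ is $\h$. The Poincar\'e bundle makes $\cA$ a parameter space for $H$-bundles of degree zero, and so defines a morphism $\iota\colon\cA\to\Bun$.

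\begin{lemma}\label{dense}
For every Weierstrass cubic $E$, the stack $\Bun(E)$ is irreducible, and the image of $\iota$ contains a nonempty open substack of it.
\end{lemma}
\begin{proof}
Since $G$ is simply connected, the stack of $G$-bundles on a smooth projective curve is connected. If $E$ is singular, $\Bun(E)$ is smooth over $\Bun(\PP^1)$ with fibers isomorphic to $G$ or $\g$. Thus $\Bun(E)$ is always smooth and connected. A nontrivial line bundle of degree zero on $E$ has no cohomology. Hence $\iota$ is smooth at those points where no root vanishes.
\end{proof}

\subsection{The boundary divisor}

Let $D$ be the complement of $[\g/G]$ in $\Bun(E_0)$, with its reduced structure. Let $\theta$ be the highest root, and let $\g=\bigoplus_{i=-2}^2\g_i$ be the grading defined by $\theta^\vee$, so that $\g_2=\C e$. Let $Q$ be the parabolic subgroup with Lie algebra $\mathfrak q=\g_{\ge0}$, and let $\mathfrak n=\g_{\ge1}$. The character $\theta$ generates the character group of $Q$. Its kernel $G_e$ is therefore connected, and $\mathfrak q=\C\theta^\vee\oplus\g_e$.

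\begin{proposition}\label{boundary}
The substack $D$ is an irreducible divisor, and
$$\bigoplus_{k\in\Z}H^0(D;\cO(kD)|_D)\cong(\Sym\g_e)^{\g_e}.$$
\end{proposition}
\begin{proof}
The $G$-bundles $\xi_\lambda$ on $\PP^1$ are indexed by the dominant coweights $\lambda$. The stratum of $\Bun(E_0)$ lying over $\xi_\lambda$ has codimension
$$h^1(\PP^1;\ad\xi_\lambda)=\sum_{\alpha>0}\max(\alpha(\lambda)-1,0).$$
Suppose that $\lambda\ne0$. Then $\theta(\lambda)\ge2$. Equality holds for exactly two dominant coweights, namely $\theta^\vee$ and the one of square length $4$, and the codimensions are then $1$ and $14$. If $\theta(\lambda)\ge3$, write $\theta$ as a sum of two positive roots. One of them is at least $2$ on $\lambda$, so the codimension is at least $3$.

The set $D$ is the locus where $\ad\xi\otimes\cO_{\PP^1}(-1)$, which has Euler characteristic zero, has nonzero cohomology. It is thus of pure codimension one. It follows that $D$ is the closure of the stratum $D^\circ$ for $\lambda=\theta^\vee$, and that $D-D^\circ$ has codimension at least two in $D$. As $D$ is Cohen--Macaulay, we may compute sections on $D^\circ$.

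We have $D^\circ=[\g/\Aut\xi_{\theta^\vee}]$, for the action \eqref{gauge}. The group $\Aut\xi_{\theta^\vee}$ is connected, with Lie algebra $\mathfrak q\oplus t\mathfrak n\oplus t^2\g_2$. Evaluation at $t=0$ maps it onto $Q$, and the kernel acts on $\g$ through the translations by $\mathfrak n$. The normal bundle of $D^\circ$ is given by the character $-\theta$ on $H^1(\PP^1;\ad\xi_{\theta^\vee})\cong\g_{-2}$. Since the Killing form identifies $(\g/\mathfrak n)^*$ with $\mathfrak q$, the ring in question is
$$\C[\g/\mathfrak n]^{G_e}=(\Sym\mathfrak q)^{\g_e}.$$
Finally, $e$ acts on $\Sym\mathfrak q=(\Sym\g_e)[\theta^\vee]$ as $-2e\,\partial/\partial\theta^\vee$. Hence every invariant lies in $\Sym\g_e$.
\end{proof}

\subsection{The theta bundle and Jacobi forms}

The quadratic form on $\Lambda$ defines Looijenga's line bundle $\cL$ on $\cA|_{S^\circ}$, which is trivialized along the zero section. It is a principal polarization, because $\Lambda$ is unimodular. The divisor $\{\Delta=0\}$ in $\cA$ is reduced and irreducible, so $\cL$ with its trivialization extends uniquely to $\cA$. The actions of $W$ and of $\Gm$ lift to $\cL$, compatibly with the trivialization. Set
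$$J_k=H^0(\cA;\cL^k)^W,\qquad J=\bigoplus_kJ_k.$$
This is the algebraic description of the ring of $W$-invariant weak Jacobi forms. The integer $k$ is the index, and the $\Gm$-action gives the weight. Regularity along $\Delta=0$ is the condition that the Fourier expansion contain no negative powers of $q$. Up to constants, $a_0$ and $b_0$ are the Eisenstein series of weights $4$ and $6$.

\begin{theorem}[Sakai \cite{Sa1,Sa2}]\label{sakai}
There is an isomorphism of $\C[a_0,b_0]$-algebras $J\cong R^\partial$ under which the index corresponds to the level. It preserves weights if $a_i$ and $b_j$ are given the weights $4-6i$ and $6-6j$.
\end{theorem}

We identify the two rings. The module $J_1$ is free on the element
$$\vartheta=2a_0b_1-3b_0a_1.$$
Up to a constant, $\vartheta$ is the theta series of $\Lambda$. It has weight $4$, and its restriction to the zero section of $\cA$ is a nonzero multiple of $a_0$.

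\begin{lemma}\label{vanish}
Let $I=(a_0,b_0)$. The section $\vartheta$ lies in $I\cL$. In its image in
$$I\cL/I^2\cL=a_0\cL|_\h\oplus b_0\cL|_\h,$$
the coefficient of $a_0$ vanishes nowhere on $\h$.
\end{lemma}
\begin{proof}
The line bundle $\cL|_\h$ is equivariantly trivial. The group coordinate $x/y$ on $(E_0)_{\rm reg}$ has weight $-1$, so a form of degree $d$ on $\h$ has weight $-d$. Since $\vartheta$ has weight $4$, it vanishes on $\h$. The coefficient of $a_0$ has weight $0$, and is therefore constant. Restriction to the zero section shows that this constant is nonzero.
\end{proof}

We now transfer $\cL$ to $\Bun$. We use the following standard facts about smooth cubics \cite{FM1,La}.
\begin{itemize}
\item The unstable bundles have codimension at least two.
\item The semistable locus of $\Bun|_{S^\circ}$ has a moduli morphism $p$ to $\cM=(\cA|_{S^\circ})/W$. Here $p\circ\iota$ is the quotient map, and $p_*\cO=\cO$.
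\item Each fiber of $p$ contains finitely many isomorphism classes, and their automorphism groups have dimension at least $8$. Thus $p$ is equidimensional.
\end{itemize}
Let $\cM'\subseteq\cM$ be the image of the set of points whose stabilizer in $W$ is trivial or is generated by one reflection. Its complement has codimension at least two in each fiber. The fixed locus of a reflection is connected and contains the zero section, so the reflection acts trivially on $\cL$ there. Hence $\cL$ descends to a line bundle $\overline{\cL}$ on $\cM'$.

Take the closure in $\Bun$ of the divisor of $p^*\vartheta$ on $p^{-1}(\cM')$, and define $\Theta$ to be the associated line bundle. It extends $p^*\overline{\cL}$, and over each smooth cubic it is the usual theta bundle. Any other extension of $\Theta$ from $\Bun|_{S^\circ}$ to $\Bun$ is isomorphic to this one, because $\{\Delta=0\}$ is a prime principal divisor by Lemma~\ref{dense}.

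\begin{proposition}\label{jacobi}
We have $\iota^*\Theta\cong\cL$, and $\iota^*$ identifies $H^0(\Bun;\Theta^k)$ with $J_k$. The section $\vartheta$ of $\Theta$ vanishes identically on $\Bun(E_0)$.
\end{proposition}
\begin{proof}
Over $S^\circ$, the first two statements follow from the facts just listed and Hartogs' theorem. By Lemma~\ref{dense}, a section of a line bundle on $\Bun$ which is regular over $S^\circ$ has the same order along $\Delta=0$ as its pullback to $\cA$. The section $\vartheta$ of $\Theta$ has order zero by definition. The section $\vartheta$ of $\cL$ has order zero because it is not divisible by $\Delta$. So the isomorphism $\iota^*\Theta\cong\cL$ extends over $S$, and the equality of orders gives $H^0(\Bun;\Theta^k)=J_k$. The last statement follows from Lemmas~\ref{vanish} and \ref{dense}.
\end{proof}

\section{The parabolic construction at the cusp}

The construction in this section is that of Friedman, Morgan and Witten \cite{FMW,FM2,FM3}. Our task is to find exactly how it degenerates over $E_0$.

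\subsection{The Levi bundle}

Let $P=LU$ be a maximal parabolic subgroup attached to the trivalent vertex of the Dynkin diagram. Then
$$L\cong\{(g_2,g_3,g_5)\in GL_2\times GL_3\times GL_5:\det g_2=\det g_3=\det g_5\}.$$
The center of $L$ is $\{(c^{15},c^{10},c^6)\}\cong\Gm$. It grades the Lie algebra of $U$ as $\mathfrak u=\mathfrak u_1\oplus\dots\oplus\mathfrak u_6$.

Define bundles $\cW_n$ on $\cE$ by $\cW_1=\cO(p_0)$ and by extensions
$$0\to\cO\to\cW_{n+1}\to\cW_n\to0$$
which are nonsplit on every fiber. By induction, $h^0(\cW_n^\vee)=0$ and $h^1(\cW_n^\vee)=1$ on every fiber. Hence these extensions exist, and they can be made $\Gm$-equivariant. The triple $(\cW_2,\cW_3,\cW_5)$ is an $L$-bundle $\eta$. The vector bundles $\cU_k$ associated to $\eta$ and $\mathfrak u_k$ are as follows:
$$
\begin{array}{c|l|c|c}
k&\cU_k&\text{rank}&\text{degree}\\ \hline
1&\cW_2^\vee\otimes\cW_3^\vee\otimes\cW_5^\vee\otimes\cO(p_0)&30&-1\\
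2&\cW_3\otimes\bigwedge^2\cW_5^\vee&30&-2\\
3&\cW_2^\vee\otimes\bigwedge^2\cW_5&20&-2\\
4&\cW_3^\vee\otimes\cW_5&15&-2\\
5&\cW_2^\vee\otimes\cW_3&6&-1\\
6&\cW_5^\vee&5&-1
\end{array}
$$
On a smooth cubic the $\cW_n$ are stable, so the $\cU_k$ are semistable of negative degree and have no sections.

On $E_0$, in the notation of Lemma~\ref{cusp}, the bundle $\cW_n$ is given by
$$V=\C[z]/(z^n),\qquad V_1=\C\cdot1,\qquad V_0=zV,\qquad N=\text{multiplication by }z.$$
Indeed, this is $\cO(p_0)$ for $n=1$. For $n>1$, the line $\C z^{n-1}$ defines a trivial subbundle, and the quotient is the bundle for $n-1$. The extension is nonsplit, since Lemma~\ref{cusp} gives $h^0=1$ for every $n$.

\subsection{Some cohomology computations}

\begin{lemma}\label{higher}
On every Weierstrass cubic, $H^0(\cU_k)=0$ for $k\ge2$, and $\End\cW_n=\C$.
\end{lemma}
\begin{proof}
The locus in $S$ where one of these statements fails is closed and $\Gm$-invariant. So it suffices to treat $E_0$. We already know the case $k=6$.

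Let $\cV$ be defined by $V=V_0\oplus V_1$ and $N$, and let $m\ge2$. By Lemma~\ref{cusp}, a homomorphism $\cW_m\to\cV$ is a linear map $\phi\colon\C[z]/(z^m)\to V$ such that $\phi(1)\in V_1$, and such that $N\phi-\phi z$ kills $1$ and has image in $V_1$. Set $c_0=\phi(1)$ and $c_j=\phi(z^j)-N\phi(z^{j-1})$ for $2\le j\le m$. Then
\begin{equation}\label{hom}
\Hom(\cW_m,\cV)=\Bigl\{(c_0,c_2,\dots,c_m)\in V_1^m:\ N^mc_0+\sum_{j=2}^mN^{m-j}c_j=0\Bigr\}.
\end{equation}
For $\cV=\cW_n$, this space is zero if $m<n$ and is a line if $m=n$. This proves the cases $k=4,5$ and the statement about endomorphisms.

Now let $\cV=\bigwedge^2\cW_5$, with basis $e_{ij}=z^i\wedge z^j$ for $0\le i<j\le4$. The subspace $V_1$ is spanned by the $e_{0j}$. Modulo $V_1$ we have
$$
\begin{array}{c|cccc}
&e_{01}&e_{02}&e_{03}&e_{04}\\ \hline
N&0&e_{12}&e_{13}&e_{14}\\
N^2&e_{12}&2e_{13}&2e_{14}+e_{23}&e_{24}\\
N^3&2e_{13}&3e_{14}+2e_{23}&3e_{24}&e_{34}
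\end{array}
$$
The entries of the second row are linearly independent. By \eqref{hom}, it follows that $H^0(\cU_3)=\Hom(\cW_2,\cV)=0$. The first and third rows together span $V/V_1$. By \eqref{hom}, the space $H^0(\cU_2^\vee)=\Hom(\cW_3,\cV)$ then has dimension $12-10=2$, which is the degree of $\cU_2^\vee$. Thus $H^1(\cU_2^\vee)=0$, and $H^0(\cU_2)=0$ by Serre duality.
\end{proof}

The exceptional behavior of $E_8$ is confined to $\cU_1$. Let $\pi\colon\cE\to S$ be the projection.

\begin{proposition}\label{first}
The complex $R\pi_*\cU_1$ is quasi-isomorphic to the complex
$$\cO_S\xrightarrow{\ (4a_0,\,6b_0)\ }\cO_S^{\,2},$$
placed in degrees $0$ and $1$.
\end{proposition}
\begin{proof}
On $E_0$, the bundle $\cU_1^\vee$ is given by
$$V=\C[z_1,z_2,z_3]/(z_1^2,z_2^3,z_3^5),\qquad N=z_1+z_2+z_3.$$
A monomial which involves exactly $i$ of the variables lies in $V_{2-i}$. By Lemma~\ref{cusp}, we must find the kernel and cokernel of $N\colon V_{\ge0}\to V/V_{\ge1}$.

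Write an element of $V_{\ge0}$ as $v=f+z_1g$. Here $f$ and $g$ are polynomials in $z_2,z_3$, and no monomial of $g$ is divisible by $z_2z_3$. Then
$$Nv=(z_2+z_3)f+z_1\bigl(f+(z_2+z_3)g\bigr).$$
We use $f+(z_2+z_3)g$ as a variable in place of $f$. Its constant term contributes the element $v=1$ to the kernel. Its other terms map isomorphically onto the part of $V/V_{\ge1}$ spanned by the monomials divisible by $z_1$. After cancelling these, we are left, up to sign, with the map which sends $g$ to the sum of those terms of $(z_2+z_3)^2g$ which are divisible by $z_2z_3$. This map is
\begin{align*}
1&\mapsto2z_2z_3,\\
z_2&\mapsto2z_2^2z_3+z_2z_3^2,& z_3&\mapsto z_2^2z_3+2z_2z_3^2,\\
z_2^2&\mapsto z_2^2z_3^2,& z_3^2&\mapsto z_2^2z_3^2+2z_2z_3^3,\\
z_3^3&\mapsto z_2^2z_3^3+2z_2z_3^4,& z_3^4&\mapsto z_2^2z_3^4.
\end{align*}
It is injective, and its cokernel is a line spanned by the class of $z_2z_3^4$. Thus $H^0(E_0;\cU_1^\vee)$ has the basis $1+t(z_1+z_2+z_3)$ and $t^2$. The space $H^1(E_0;\cU_1^\vee)$ is spanned by the coboundary of the jet $tz_2z_3^4$.

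The coordinate $t$ has weight $1$. Giving each $z_i$ weight $-1$ defines an equivariant structure on $\cU_1^\vee|_{E_0}$. It agrees with the one coming from $\cE$ up to a character, because the $\cW_n$ are simple. For this structure, $H^0$ has weights $0$ and $2$, and $H^1$ has weight $-4$.

A minimal graded free complex for $R\pi_*\cU_1^\vee$ therefore has the form $\cO_S^2\to\cO_S$, with entries of weights $4$ and $6$. These entries are constant multiples of $a_0$ and $b_0$. Neither constant is zero, for otherwise $H^1(\cU_1^\vee)$ would be nonzero on a smooth cubic with $a_0b_0=0$. Relative duality and a rescaling of the bases give the result.
\end{proof}

\subsection{The space of parabolic bundles}

Let $Y\to S$ be the stack of $P$-bundles $\xi$ together with an isomorphism $\xi/U\cong\eta$. The center $\Gm$ of $L$ acts on $Y$, and extension of structure group defines a morphism
$$s\colon[Y/\Gm]\to\Bun.$$

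\begin{proposition}\label{chart}
There is a graded polynomial algebra $R'$ over $\C[a_0,b_0]$, on generators of levels $1,1,2,2,3,3,4,4,5,6$, with a $\C[a_0,b_0]$-linear derivation $\partial$ of level $-1$, such that
$$[Y/\Gm]\cong[\Spec R'/\Gamma].$$
The generators $\alpha',\beta'$ of level one can be chosen so that $\partial\alpha'=4a_0$ and $\partial\beta'=6b_0$.
\end{proposition}
\begin{proof}
The central series of $U$ gives a tower $Y=Y_6\to\dots\to Y_1\to S$. The stack $Y_1$ classifies $\cU_1$-torsors. By Proposition~\ref{first}, it is $[(S\times\A^2)/\Ga]$, where $c\in\Ga$ acts as translation by $(4a_0c,6b_0c)$.

For $k\ge2$, there is no obstruction to lifting from $Y_{k-1}$ to $Y_k$ locally, since the fibers of $\cE$ are curves. The lifts have no automorphisms, by Lemma~\ref{higher}. So $Y_k\to Y_{k-1}$ is a torsor under the vector bundle $R^1\pi_*\cU_k$, whose rank is $-\deg\cU_k$.

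It follows that $Y\times_{Y_1}(S\times\A^2)$ is an iterated torsor under vector bundles over $S\times\A^2$, equivariant for the center of $L$. At each stage the base is affine, so the torsor has an equivariant section. We obtain an affine space $\Spec R'$, whose coordinates from the $k^{\rm th}$ stage have level $k$. By construction, it is a $\Ga$-torsor over $Y$.
\end{proof}

\begin{lemma}\label{smooth}
The morphism $s$ is smooth at every point with finite stabilizer. Moreover $s^*\Theta\cong\cO(1)$.
\end{lemma}
\begin{proof}
The obstruction to the smoothness of $Y\to\Bun$ at $\xi$ lies in $H^1(E;\xi\times_P(\g/\mathfrak u))$. By the Killing form and Serre duality, this space is dual to $H^0(E;\xi\times_P\mathfrak p)$, the Lie algebra of $\Aut\xi$. By Lemma~\ref{higher}, $\Aut(\eta|_E)$ is the center of $L$. Hence $\Aut\xi$ is the stabilizer of $\xi$ in $[Y/\Gm]$, and the first statement follows.

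The Picard group of $[\Spec R'/\Gamma]$ is generated by $\cO(1)$, so $s^*\Theta\cong\cO(m)$ for some $m$. We compute $m$ on one smooth cubic $E$. By the main theorem of \cite{FM2}, $s$ induces an isomorphism from $\PP(1,2,2,3,3,4,4,5,6)$ to $(E\otimes\Lambda)/W$. Under it, $\cO(m)$ corresponds to $\overline{\cL}$ away from a subset of codimension two. Since $\cL$ is a principal polarization, $m>0$ and $h^0(\cO(m))\le1$. Hence $m=1$.
\end{proof}

\section{The adjoint quotient morphism and the proof of the main theorem}

\subsection{Comparison of the rings of invariants}

\begin{lemma}\label{slice}
Let $\alpha,\beta$ be indeterminates. The homomorphism
$$R^\partial[\alpha,\beta]/(2a_0\beta-3b_0\alpha-\vartheta)\to R,\qquad \alpha\mapsto a_1,\quad\beta\mapsto b_1,$$
is an isomorphism over $S^*$. The part of $R^\partial$ of level $k$ is a reflexive $\C[a_0,b_0]$-module of rank $v(k)$. The same statements hold for $R'$, with $\alpha'$, $\beta'$ and $\vartheta'=2a_0\beta'-3b_0\alpha'$ in place of $a_1$, $b_1$ and $\vartheta$.
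\end{lemma}
\begin{proof}
After inverting $a_0$, we have $\partial(a_1/4a_0)=1$. Since $\partial$ is locally nilpotent, $R[a_0^{-1}]$ is then the polynomial ring in $a_1$ over $R^\partial[a_0^{-1}]$, and the relation eliminates $\beta$. The argument after inverting $b_0$ is symmetric. This proves the first statement and computes the ranks. The kernel of a map between finite free modules is reflexive. The same proof applies to $R'$.
\end{proof}

\begin{proposition}\label{compare}
The homomorphism $s^*\colon R^\partial=\bigoplus_kH^0(\Bun;\Theta^k)\to(R')^\partial$ is an isomorphism.
\end{proposition}
\begin{proof}
In each level, $s^*$ is a map between reflexive modules of the same rank. It therefore suffices to prove that $s^*$ is injective modulo every irreducible polynomial $f\in\C[a_0,b_0]$.

Suppose that $s^*\phi$ is divisible by $f$, and let $E$ be a fiber over $\{f=0\}\cap S^*$. The fiber of $[Y/\Gm]$ over $E$ contains points with finite stabilizer. By Lemmas~\ref{smooth} and \ref{dense}, $\phi$ vanishes on $\Bun(E)$. Since $\Bun$ is smooth over $S$, the divisor $\{f=0\}$ in $\Bun$ is reduced, and these fibers are dense in it. Hence $\phi$ is divisible by $f$.
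\end{proof}

In particular, $s^*\vartheta$ generates the level one part of $(R')^\partial$, which is free on $\vartheta'$. We scale the isomorphism $s^*\Theta\cong\cO(1)$ so that $s^*\vartheta=\vartheta'$.

\subsection{A torsor under the additive group}

Let $T\to\Bun$ be a smooth morphism, with $T$ affine. The fiber of $T$ over $0\in S$ is reduced, and $\vartheta$ vanishes on it by Proposition~\ref{jacobi}. Hence there are sections $\alpha,\beta\in H^0(T;\Theta)$ such that
\begin{equation}\label{koszul}
\vartheta=2a_0\beta-3b_0\alpha.
\end{equation}
Since $T$ is flat over $S$, the Koszul complex of $(a_0,b_0)$ on $T$ is exact in positive degrees. Thus two solutions of \eqref{koszul} differ by $(4a_0c,6b_0c)$ for a unique $c\in H^0(T;\Theta)$. The local solutions therefore form a torsor under the additive group of $\Theta$, which is represented by a bundle of affine lines over $\Bun$.

Let $\widehat{\Bun}$ be the fiber product of this bundle with the frame bundle of $\Theta$. It is a $\Gamma$-torsor over $\Bun$. On $\widehat{\Bun}$, sections of $\Theta^k$ become $\Ga$-invariant functions of level $k$. There are also tautological functions $\alpha,\beta$ of level one, which satisfy \eqref{koszul} and
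$$\partial\alpha=4a_0,\qquad\partial\beta=6b_0.$$

\begin{remark}\label{flatpull}
Let $T\to\Bun$ be any morphism such that $T$ is flat over $S$. Then lifts of it to $\widehat{\Bun}$ correspond bijectively to pairs consisting of a frame of $\Theta|_T$ and a solution of \eqref{koszul} on $T$. Indeed, the pullback of the torsor maps equivariantly to the sheaf of solutions on $T$, and the latter is again a torsor by flatness.
\end{remark}

\subsection{Proof of Theorem~\ref{main1}}

By Proposition~\ref{jacobi} and Lemma~\ref{slice}, the elements of $R^\partial$ together with $\alpha$ and $\beta$ define a $\Gamma$-equivariant morphism
$$\widehat{\Bun}|_{S^*}\to\Spec R.$$
The stack $\widehat{\Bun}$ is smooth, and its fiber over $0\in S$ has codimension two. By Hartogs' theorem, the morphism extends equivariantly to $\widehat{\Bun}$. Dividing by $\Gamma$, we obtain $\chi\colon\Bun\to\cD$, and $\chi^*\cO(1)\cong\Theta$ by construction.

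The scheme $\Spec R'$ is flat over $S$. It carries a frame of $s^*\Theta=\cO(1)$ and the solution $(\alpha',\beta')$ of \eqref{koszul}. By Remark~\ref{flatpull}, these define a $\Gamma$-equivariant lift $\Spec R'\to\widehat{\Bun}$ of $s$. Thus $\chi\circ s$ is given by an equivariant homomorphism $R\to R'$. This homomorphism agrees with $s^*$ on $R^\partial$ and sends $a_1,b_1$ to $\alpha',\beta'$. By Proposition~\ref{compare} and Lemma~\ref{slice}, it is an isomorphism over $S^*$. In each level it is a map of finite free $\C[a_0,b_0]$-modules, and so it is an isomorphism over all of $S$.

Hence $\chi\circ s$ is an isomorphism, and $\sigma=s\circ(\chi\circ s)^{-1}$ is a section of $\chi$. The smoothness statement is Lemma~\ref{smooth}. \qed

\subsection{Proof of Theorem~\ref{main2}}

We indicate base change to $A$ by a subscript. We have
$$\bigoplus_kH^0(\cD_A;\cO(k))=(R\otimes A)^\partial,\qquad \sigma^*\chi^*=\mathrm{Id}.$$
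So it suffices to show that $\sigma^*$ is injective on $H^0(\Bun_A;\Theta^k)$.

The points with finite stabilizer form an open substack of $\cD$ which meets every fiber over $S$. Over $0$, for example, it contains all points with $(a_1,b_1)\ne(0,0)$. The morphism $\sigma$ maps this substack smoothly onto an open substack $\Omega$ of $\Bun$, which is dense in every fiber by Lemma~\ref{dense}. A section killed by $\sigma^*$ vanishes on $\Omega_A$. Since $\Bun$ is smooth over $S$, the open substack $\Omega_A$ is schematically dense in $\Bun_A$ \cite[11.10.10]{EGA}. Hence the section is zero.

At the cusp, $R$ specializes to $R_0=\C[a_1,\dots,a_4,b_1,\dots,b_6]$, and the polynomials $a(u)$ and $b(u)$ have degrees $3$ and $5$. Thus $R_0=\C[F_3\oplus F_5]$, and $\Ga$ acts as a maximal unipotent subgroup of $SL_2$. Since $SL_2/\Ga=F_1-\{0\}$, we have the classical isomorphism
\begin{equation}\label{roberts}
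R_0^\partial\cong\C[F_1\oplus F_3\oplus F_5]^{SL_2}.
\end{equation}
The right side is the ring of joint covariants. \qed

\section{Consequences for the cuspidal curve}

In this section everything is restricted to the fiber over $0\in S$, and $\cD_0=[\Spec R_0/\Gamma]$. Here $\partial a_1=\partial b_1=0$, so that $a_1$ and $b_1$ are global sections of $\Theta$.

\subsection{Theta functions on the boundary}

\begin{lemma}\label{divb}
The divisor of $b_1$ on $\Bun(E_0)$ is $D$. In particular $\Theta\cong\cO(D)$.
\end{lemma}
\begin{proof}
By \eqref{koszul}, $2b_1$ is the coefficient of $a_0$ in $\vartheta$ modulo $I^2$. By Lemma~\ref{vanish}, it has no zero on $\h$. The closure of every adjoint orbit meets $\h$, so $b_1$ has no zero on $[\g/G]$. By Proposition~\ref{boundary}, its divisor is $mD$ for some $m\ge0$. The pullback $\sigma^*b_1$ is a coordinate function on $\Spec R_0$, and hence $m=1$.
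\end{proof}

\begin{proposition}\label{onD}
The morphism $\chi$ induces an isomorphism
$$(R_0/b_1R_0)^\partial\cong\bigoplus_{k\in\Z}H^0(D;\Theta^k).$$
\end{proposition}
\begin{proof}
By Lemma~\ref{divb}, $\chi$ and $\sigma$ restrict to morphisms between $D$ and the divisor $\{b_1=0\}$ in $\cD_0$, and this divisor is $\sigma^{-1}(D)$. The restriction of $\sigma$ is smooth where $a_1\ne0$, and $D$ is integral. Hence $\sigma^*$ is injective, and it is inverse to $\chi^*$.
\end{proof}

When $b_1=0$, the polynomial $b(u)$ is a quartic. As in \eqref{roberts}, we find that
$$(R_0/b_1R_0)^\partial\cong\C[F_1\oplus F_3\oplus F_4]^{SL_2}.$$
Together with Proposition~\ref{boundary} and Lemma~\ref{divb}, this proves Theorem~\ref{main4}(iii).

\subsection{Proof of Theorem~\ref{main3}}

The cohomology of $\cO(k)$ on $\cD_0$ is that of the complex $\partial\colon(R_0)_k\to(R_0)_{k-1}$. The Euler characteristic of this complex is $v(k)$.

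\begin{proposition}\label{hone}
For every $k$, the map $\chi^*\colon H^1(\cD_0;\cO(k))\to H^1(\Bun(E_0);\Theta^k)$ is an isomorphism.
\end{proposition}
\begin{proof}
Let $M=\bigoplus_{k\in\Z}H^1(\Bun(E_0);\Theta^k)$. Since $\sigma^*\chi^*=\mathrm{Id}$, the map $\chi^*$ is injective, and $M=\operatorname{Im}\chi^*\oplus\Ker\sigma^*$ as a $\C[b_1]$-module.

We first show that each element of $M$ is killed by a power of $b_1$. The open substack $\mathcal B=[\g/G]\cup D^\circ$ is quasi-compact, and its complement has codimension at least three. So $M$ injects into $\bigoplus_kH^1(\mathcal B;\Theta^k)$. Under multiplication by $b_1$,
$$\varinjlim_kH^1(\mathcal B;\Theta^k)=H^1([\g/G];\cO)=0,$$
because $G$ is reductive. This proves the claim.

Next consider the exact sequences $0\to\Theta^{k-1}\xrightarrow{b_1}\Theta^k\to\Theta^k|_D\to0$, which are pulled back from $\cD_0$. The kernel of $b_1$ on $M$ is the image of $\bigoplus_kH^0(D;\Theta^k)$ under the coboundary map. By Proposition~\ref{onD}, it is contained in $\operatorname{Im}\chi^*$. Thus $b_1$ is both injective and locally nilpotent on $\Ker\sigma^*$, and so $\Ker\sigma^*=0$.
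\end{proof}

It follows that $h^0(k)-h^1(k)=v(k)$. The part of $R_0$ of bidegree $(m,n)$ is the $SL_2$-module $\Sym^mF_3\otimes\Sym^nF_5$. Its pieces of given level are the weight spaces, and $\partial$ is a root vector. Hence $\partial$ has maximal rank on each piece, and this gives the formula for $h^0(k)$.

A summand $F_d$ of bidegree $(m,n)$ occupies the levels from $(5m+7n-d)/2$ to $(5m+7n+d)/2$. Let $R_0^-$ be the ring of invariants of the opposite unipotent subgroup. It is spanned by the vectors of top level in the irreducible summands, so $R_0=R_0^-\oplus\partial R_0$ and
$$h^1(k)=\dim(R_0^-)_{k-1}.$$
The levels occurring in the domain $R_0^-$ form a semigroup. The bidegrees $(0,0)$, $(1,0)$ and $(0,1)$ contribute $0$, $4$ and $6$. The module $F_3\otimes F_5=F_2\oplus F_4\oplus F_6\oplus F_8$ contributes $7,8,9,10$. Thus every level $\ge6$ occurs. The only remaining bidegree with $5m+7n\le10$ is $(2,0)$, and $\Sym^2F_3=F_2\oplus F_6$ contributes $6$ and $8$. So the missing levels are exactly $1,2,3,5$. Hence, for $k\geq 0$, we have $h^1(k)=0$ exactly when $k\in\{0,2,3,4,6\}$.

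Finally, $R_0^-$ is a finitely generated, positively graded domain of dimension $9$, and it is nonzero in all large levels. Therefore $h^1(k)$ has order of growth $k^8$. \qed

\subsection{The moduli space}

It remains to prove (i) and (ii) of Theorem~\ref{main4}. By \eqref{roberts}, $R_0^\partial$ is a finitely generated normal domain of dimension $9$. Thus $\overline{\cM}$ is a normal projective variety of dimension $8$. By Theorem~\ref{main2} and Lemma~\ref{divb}, the affine open subset $\{b_1\ne0\}$ has coordinate ring
$$\varinjlim_kH^0(\Bun(E_0);\cO(kD))=\C[\g]^G.$$
So this open subset is $\h/W$. By Theorem~\ref{main3}, $h^0(k)>v(k)$ for all large $k$. Since the Hilbert polynomial is constant in a flat polarized family, this proves (i).

The morphism $\chi$ is surjective, and all theta functions are pulled back by it. So the image of the $\Theta$-semistable bundles in $\overline{\cM}$ is the image of the rational map $\Spec R_0\dashrightarrow\overline{\cM}$. In terms of \eqref{roberts}, it consists of the points which are represented by triples $(\ell,a,b)\in F_1\oplus F_3\oplus F_5$ with $\ell\ne0$.

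All weights of $SL_2$ on $F_1\oplus F_3\oplus F_5$ are odd. By the Hilbert--Mumford criterion, every triple outside the null cone is stable. Hence each fiber of the quotient map, other than the null cone, is a single orbit. It follows that the image is exactly the complement of the closed subvariety
$$Z=\{\ell=0\}=\Proj\C[F_3\oplus F_5]^{SL_2},$$
whose dimension is $10-3-1=6$.

Now choose a morphism $\Spec\C[[\epsilon]]\to\overline{\cM}$ which takes the generic point to $\h/W$ and the closed point to $Z$. The Kostant section lifts the generic point to a $\Theta$-semistable bundle defined over $\C((\epsilon))$. Since $\overline{\cM}$ is separated, this bundle has no $\Theta$-semistable limit, even after a finite base change. This proves (ii). \qed

\section{Examples}

\subsection*{Small levels}

The proof of Theorem~\ref{main3} gives the following values:
$$
\begin{array}{c|cccccccc}
k&1&2&3&4&5&6&7&8\\ \hline
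v(k)&1&3&5&10&15&27&39&63\\
h^0(k)&2&3&5&10&16&27&41&64\\
h^1(k)&1&0&0&0&1&0&2&1
\end{array}
$$
At level one, a smooth or nodal cubic has a single theta divisor, whereas $E_0$ has the pencil spanned by $a_1$ and $b_1$. Along the line $(a_0,b_0)=(\lambda\epsilon,\mu\epsilon)$ we have $\vartheta/\epsilon=2\lambda b_1-3\mu a_1$. Thus the limit of the theta divisor depends on the direction from which the cusp is approached, and every member of the pencil occurs as a limit.

\subsection*{The adjoint quotient of $\g$}

On the open subset $\{b_1\ne0\}$ of $\Spec R_0$, each $\Gamma$-orbit has a unique point with $b_1=1$ and $b_2=0$. Thus $\h/W$ is identified with the base of the family
$$y^2=x^3+u^5+(a_1u^3+a_2u^2+a_3u+a_4)x+b_3u^3+b_4u^2+b_5u+b_6,$$
which is the semiuniversal deformation of the $E_8$ surface singularity. By the weights in Theorem~\ref{sakai}, the coordinates $a_1,\dots,a_4$ are invariant polynomials of degrees $2,8,14,20$, and $b_3,\dots,b_6$ have degrees $12,18,24,30$. These are the degrees of $W$, as they must be.

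\section{Further conjectures}

The morphism $\g\to\h/W$ is flat, and the structure sheaf of $[\g/G]$ has no higher cohomology. We expect both properties to carry over to $\chi$.

\begin{conjecture}
The morphism $\chi\colon\Bun\to\cD$ is flat, and $H^i(\Bun(E_0);\Theta^k)=0$ for all $i\ge2$ and $k\ge0$.
\end{conjecture}

We have proved neither statement. By Theorem~\ref{main3}, the second one would imply that the Verlinde formula remains true on the cuspidal curve as a formula for the Euler characteristic of $\Theta^k$.

\end{document}
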